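\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{claim}[thm]{Claim}
\numberwithin{equation}{section}
\def\hb{\mathcal{B}}
\def\hc{\mathcal{C}}
\def\he{\mathcal{E}}
\def\hf{\mathcal{F}}
\def\hg{\mathcal{G}}
\def\hht{\mathcal{T}}

\begin{document}
\title{\bf\Large Intersecting families with covering number four}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f(n,k,s)$ be the largest size of an intersecting family $\hf\subset\binom{[n]}{k}$ with covering number at least $s$. Frankl and Wang determined $f(n,k,3)$ for all $n>2k$, whereas $f(n,k,4)$ was known only for $n>n_0(k)$. We determine $f(n,k,4)$ exactly for all $n>2k$ and $k\geq k_0$, where $k_0$ is an absolute constant. The family of Frankl, Ota and Tokushige is the unique optimum whenever it exists, that is, for $n\geq 3k-2$. Three other constructions give the maximum for smaller $n$.

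\vspace{6pt}
{\noindent\bf AMS classification:} 05D05.

\vspace{6pt}
{\noindent\bf Key words:} Intersecting families; covering number; diversity.
\end{abstract}

\section{Introduction}

A \emph{$k$-graph} on $[n]=\{1,\ldots,n\}$ is a family $\hf\subset\binom{[n]}{k}$. It is \emph{intersecting} if no two of its members are disjoint. A set meeting every member of $\hf$ is a \emph{cover} of $\hf$, and the \emph{covering number} $\tau(\hf)$ is the least size of a cover. Put
\[
f(n,k,s)=\max\left\{|\hf|\colon \hf\subset\tbinom{[n]}{k}\text{ is intersecting},\ \tau(\hf)\geq s\right\}.
\]
The cases $s=1,2$ are classical.

\begin{thm}[Erd\H{o}s--Ko--Rado \cite{EKR}, Hilton--Milner \cite{HM}]
For $n>2k\geq4$ one has $f(n,k,1)=\binom{n-1}{k-1}$ and $f(n,k,2)=\binom{n-1}{k-1}-\binom{n-k-1}{k-1}+1$.
\end{thm}

Frankl \cite{F80} found $f(n,k,3)$ for $n>n_0(k)$. Frankl and Wang removed the restriction on $n$, first for $k\geq7$ and then for $k=4,5,6$.

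\begin{thm}[\cite{FW1,FW2}]
For $k\geq4$ and $n\geq2k$,
\[
f(n,k,3)=\tbinom{n-1}{k-1}-\tbinom{n-k}{k-1}-\tbinom{n-k-1}{k-1}+\tbinom{n-2k}{k-1}+\tbinom{n-k-2}{k-3}+3.
\]
\end{thm}

Kupavskii \cite{Ku} gave an independent proof for $k\geq100$, and Zhang \cite{Zh} determined the second largest size of a maximal family with $\tau\geq3$.

For $s=4$ the known exact results require $n>n_0(k)$. Frankl, Ota and Tokushige \cite{FOT95} settled the case $k\geq9$; see \cite{CFMT,FT} for $k=4,5$. Kupavskii \cite{Ku} suggested that their theorem might extend to much smaller $n$. We determine $f(n,k,4)$ in the whole range $n>2k$ for all large $k$.

Throughout the paper $k$ is large, $n>2k$, and
\[
V=[n]\setminus\{1\},\qquad m=n-1,\qquad \phi(x)=\binom{x}{k-1},\qquad N=\phi(m-k),
\]
with $\phi(x)=0$ for integers $x<k-1$.

\begin{thm}\label{main}
There is an absolute constant $k_0$ such that the following hold for $k\geq k_0$.
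\begin{itemize}
\item[(i)] If $m\geq3k-3$, then
\begin{align*}
f(n,k,4)={}&\phi(m)-3\phi(m-k+1)+3\phi(m-2k+2)-\phi(m-3k+3)\\
&+3\tbinom{m-k-1}{k-3}-3\tbinom{m-2k}{k-3}+6,
\end{align*}
and the extremal family is unique up to isomorphism.
\item[(ii)] If $m=3k-4$, then
\[
f(n,k,4)=\phi(m)-6N+2\phi(m-k-1)+\phi(m-k-2)+6.
\]
\item[(iii)] If $5k/2\leq m\leq3k-5$, then
\[
f(n,k,4)=\phi(m)-5N+\phi(m-k-3)+\phi(2m-4k-1)+7.
\]
\item[(iv)] If $2k\leq m<5k/2$, then $f(n,k,4)=\phi(m)-6N+\Gamma+6$, where
\begin{gather*}
\Gamma=\phi(m-k-d)+\phi(m-k-e)+\phi(2m-4k+d+e),\\
d=\max\left\{1,\left\lceil\tfrac{9k-4m}{3}\right\rceil\right\},\qquad
e=\max\left\{1,\left\lceil\tfrac{5k-2m-d}{2}\right\rceil\right\}.
\end{gather*}
\end{itemize}
\end{thm}

The proof passes to limits, and we do not compute $k_0$.

Let us describe the constructions. Call $\hb\subset\binom Vk$ \emph{admissible} if it is intersecting and $\tau(\hb)\geq3$. Let $\mu(\hb)$ be the number of $(k-1)$-subsets of $V$ that do not cover $\hb$. The family
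\[
\hf_\hb=\hb\cup\left\{\{1\}\cup A\colon A\in\tbinom{V}{k-1}\text{ covers }\hb\right\}
\]
is intersecting and has size $\phi(m)-\mu(\hb)+|\hb|$. If $\hb$ is admissible and $|\hb|\leq6$, then $\tau(\hf_\hb)\geq4$. Indeed, a triple containing $1$ misses a member of $\hb$, and a triple in $V$ misses some $(k-1)$-element cover of $\hb$.

\begin{example}
Let $a\in\{1,2\}$ and let $X_1,X_2,X_3\subset V$ be disjoint sets of sizes $k-1,k-1,k-a$. With indices modulo $3$, choose disjoint sets $E_i,E_i'\subset X_{i+1}$ of size $k-|X_i|$. Let $\he_a$ consist of the six sets $X_i\cup E_i$, $X_i\cup E_i'$. It is intersecting. Any two points miss some $X_i$. If they meet both $E_i$ and $E_i'$, then they miss $X_{i+2}\cup E_{i+2}$. So $\he_a$ is admissible.

The family $\hf_{\he_1}$ is that of \cite{FOT95}. A cover of $\he_1$ either meets every $X_i$, or misses exactly one $X_i$ and contains $E_i\cup E_i'$. This gives the value in (i). For $m=3k-4$, no $(k-1)$-set misses two members of $\he_2$ with different indices, as these share at most two points. This gives the value in (ii).
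\end{example}

For $\hb=\{B_1,B_2,\ldots\}$, the \emph{type} of a point $x$ is $\{i\colon x\in B_i\}$. The remaining examples are specified by the number of points of each type.

\begin{example}
For $5k/2\leq m\leq3k-5$ define five $k$-sets by
\[
\begin{array}{c|c|c|c|c}
12&13,14,15,23,24,25&34&35,45&5\\\hline
k-3&1&m-2k-1&3k-m-1&2m-5k
\end{array}
\]
They form an admissible family with $\mu=5N-\phi(m-k-3)-\phi(2m-4k-1)-2$. This gives the value in (iii).
\end{example}

\begin{example}
For $2.1k\leq m<5k/2$ define six $k$-sets by
\[
\begin{array}{c|c|c}
123,124&156,256&345,346\\\hline
3k-m-d-e&d&e\\\hline\hline
12&34&56\\\hline
2m-5k+d+2e&m-2k+d-e&k-2d-e
\end{array}
\]
The entries are non-negative by the choice of $d,e$, and there are $m$ points in all. The six triples cover all pairs and intersect pairwise, so the family is admissible. Adding the values of $\mu$ for $\{B_1,B_2\}$, $\{B_3,B_4\}$ and $\{B_5,B_6\}$ gives $\mu\leq6N-\Gamma$.

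For $2k\leq m<2.1k$ we have $\Gamma=0$, so any admissible family of six sets will do. Write $k=3i+2j$ with $i\geq1$, $j\geq0$. Take $i$ points of each of the six triple types above and $j$ points of each of the types $135,146,236,245$.
\end{example}

Write the value claimed in Theorem \ref{main} as $\phi(m)-D$, and note that $D\leq6N$. The examples show $f(n,k,4)\geq\phi(m)-D$.

From now on $\hf$ is a family attaining $f(n,k,4)$, the point $1$ has maximum degree in $\hf$, and $\hb=\{F\in\hf\colon1\notin F\}$. Then $\hb$ is admissible and $\hf\subset\hf_\hb$, whence
\begin{equation}\label{basic}
\mu(\hb)-|\hb|\leq\phi(m)-|\hf|\leq D.
\end{equation}
Our aim is to prove $\mu(\hb)-|\hb|\geq D$.

The \emph{diversity} of a family is its size minus its maximum degree, so $\hf$ has diversity $|\hb|$. The only result that we use without proof is the following version of Frankl's degree theorem \cite{F87}.

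\begin{thm}[Kupavskii--Zakharov \cite{KZ}]\label{kz}
Let $n>2k$ and let $3\leq u\leq k$ be real. An intersecting $k$-graph on $[n]$ of diversity at least $\binom{n-u-1}{n-k-1}$ has at most $\binom{n-1}{k-1}-\binom{n-u-1}{k-1}+\binom{n-u-1}{n-k-1}$ members.
\end{thm}

Several ideas come from earlier work. Our bounds on $|\hb|$ follow Kupavskii \cite{Ku} in combining Theorem \ref{kz} with the peeling procedure of \cite{KZ2}. The branching arguments go back to Erd\H{o}s and Lov\'asz \cite{EL}, and the exposure argument in Section 3 is a probabilistic relative of a count in \cite{Ku}. For the grouping of nearly equal edges in the study of minimum covers, compare \cite{FOT98}.

\section{Kernels, links and weights}

In this section we collect the structural facts used later. The \emph{distance} of two $k$-sets $B,B'$ is $|B\setminus B'|$. We write $d_{ij}$ for the distance of $B_i$ and $B_j$.

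\begin{fact}\label{small}
\begin{itemize}
\item[(i)] An admissible family has at least five members. If it has five, then no point lies in three of them, $2m\geq5k$, all distances are at least $3$, and $d_{12}+d_{34}\geq3k-m+4$.
\item[(ii)] In an admissible family of six sets all types have size at most $3$, and no two types are complementary.
\item[(iii)] If four non-empty sets have no cover of size at most $2$, then no point lies in three of them. Moreover, either one is disjoint from the rest or three are pairwise disjoint.
\item[(iv)] A graph with at least three edges, none of which is a cover, contains a $4$-cycle or an edge disjoint from two other edges. In particular it has at most two covers of size $2$.
\end{itemize}
\end{fact}

\begin{proof}
Any two members of an intersecting family are covered by one point. This gives (ii) and the first two assertions of (i), and hence $2m\geq5k$. Among five sets, $B_1\setminus B_2$ contains points of types $13,14,15$. Also $B_1\cap B_2$, $B_3\cap B_4$ and $B_5$ are disjoint and avoid the points of types $13,14,23,24$. This completes (i).

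In (iii) the first assertion is clear, and the second holds because the intersection graph has no perfect matching. In (iv), suppose that each edge is disjoint from exactly one other edge. Then two pairs of disjoint edges form a $4$-cycle.
\end{proof}

A \emph{class} is a non-empty family of $k$-sets whose common intersection $X$, the \emph{kernel}, is non-empty. Deleting $X$ from all its members gives the \emph{link} $\hg$, an $a$-graph with $a=k-|X|$ and $\bigcap\hg=\emptyset$. A single set has $a=0$. Call $\hg$ \emph{thin} if $a=1$ or $|\hg|=2$. Call it \emph{wide} if $a\geq3$, or if $a=2$ and no edge of $\hg$ covers $\hg$. A link may be both. For numbered classes we use the notation $X_i,\hg_i,a_i$.

\begin{lem}\label{classes}
Let $\hc$ be admissible.
\begin{itemize}
\item[(i)] If $\hc$ consists of a class and three further sets, then the link of the class is wide.
\item[(ii)] If $\hc$ is partitioned into three classes, then the kernels are pairwise disjoint and at most one $a_i$ is zero. If $a_1=0$ and $\hg_2$ is thin, then every edge of $\hg_3$ covers the first two classes and $\hg_3$ is wide. If $a_1=a_2=a_3=1$, then $\hc$ contains a copy of $\he_1$.
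\end{itemize}
\end{lem}

\begin{proof}
Suppose that the kernel of a class is disjoint from all members outside the class. Then each edge of the link covers those members, and $\tau(\hc)\geq3$ forces the link to be wide. This applies in (i), since a kernel point in one of the three sets, together with a common point of the other two, would cover $\hc$.

In (ii), the kernels are disjoint because $\tau(\hc)\geq3$. So at most one of them is a member of $\hc$. Let $a_1=0$. Then every edge of $\hg_2$ meets $X_1$. If $\hg_2$ is thin, none of its edges meets $X_3$. This is clear for $a_2=1$. For $|\hg_2|=2$, a point of $X_3$ in one edge and a point of $X_1$ in the other would cover $\hc$. Hence the first paragraph applies to the third class.

Finally let all $a_i=1$, and let $Y_i=\bigcup\hg_i$, so $|Y_i|\geq2$. For $i\neq j$, any $y\in Y_i\setminus X_j$ and $y'\in Y_j\setminus X_i$ must coincide. Thus either $Y_i\subset X_j$, or $Y_j\subset X_i$, or $Y_i\setminus X_j=Y_j\setminus X_i$ is a single point. In the last case call $\{i,j\}$ tied; then neither $Y_i$ nor $Y_j$ is contained in a kernel. Each $Y_i$ lies in at most one kernel, so if one pair is tied then so is a second, and then the third. In that case there are points $z_i\in X_i$ with $Y_i=\{z_1,z_2,z_3\}\setminus\{z_i\}$, and $\{z_1,z_2\}$ covers $\hc$. So no pair is tied, the three inclusions are cyclic, and $\hc$ contains $\he_1$.
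\end{proof}

Fix $0<p\leq1$ and put $q=1-p$, with $0^0=1$. Define the \emph{weight} of an $a$-graph $\hg=\{E_1,E_2,\ldots\}$ by
\begin{equation}\label{wdef}
w(\hg)=\sum_{\emptyset\neq\mathcal S\subset\hg}(-1)^{|\mathcal S|-1}q^{|\bigcup\mathcal S|-a}
=\sum_j\Pr[R\text{ meets }E_i\setminus E_j\text{ for all }i<j].
\end{equation}
Here $R$ contains each point independently with probability $p$. The second equality follows by grouping the subfamilies $\mathcal S$ according to their last edge.

\begin{lem}\label{weights}
Let $\hg$ be a link with $a\geq1$.
\begin{itemize}
\item[(i)] We have $w(\hg)\geq2-q^a\geq1+p$, and the first inequality is an equality iff $|\hg|=2$. If $|\hg|\geq3$, then $w(\hg)\geq1+p+p^2$.
\item[(ii)] If $q>0$, $a\geq2$ and $|\hg|\geq3$, then $w(\hg)\geq2+p-q^{a-1}\geq1+2p$. Equality in the first inequality requires that $|\hg|=3$ and that no edge is disjoint from both others.
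\item[(iii)] If $q>0$, $\hg$ is wide and $|\hg|\geq3$, then $w(\hg)\geq1+2p+p^2q$. If also $|\hg|\geq4$, then $w(\hg)\geq1+2p+p^2$.
\end{itemize}
\end{lem}

\begin{proof}
By \eqref{wdef}, adding an edge to $s$ edges increases the weight by at least $p^s$. Call $E_1,\ldots,E_s$ a chain if $|E_1\cap\cdots\cap E_j|$ drops by some $b_j\geq1$ at each step $j\geq2$ and ends at $0$. Then $\sum b_j=a$, and by \eqref{wdef} the chain has weight at least $1+\sum_{j\geq2}(1-q^{b_j})$. The function $1-q^x$ is concave and strictly subadditive on the positive integers. This proves (i).

If an edge is disjoint from two others, then placing it last shows that these three edges have weight at least
\begin{equation}\label{three}
1+(1+p)(1-q^a)=2+p-(1-p^2)q^{a-1}.
\end{equation}
This exceeds the bound in (ii). Otherwise two edges intersect, and we start a chain with them. It has $s\geq3$ and weight at least $3-q^{b_2}-q^{a-b_2}\geq2+p-q^{a-1}$, with strict inequality if $s\geq4$. This proves (ii).

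For $a\geq3$ we have just found either three edges of weight at least $2+p-q^2=1+2p+pq$, or a longer chain, of weight at least $1+3p$. For $a=2$ and $\hg$ wide, Fact \ref{small}(iv) and \eqref{three} give either three edges of weight at least $1+2p+p^2q$, or a $4$-cycle, of weight $(1+p)^2$. A fourth edge adds at least $p^3$, and (iii) follows.
\end{proof}

\section{The case that $n/k$ tends to infinity}

In the rest of the paper $(n,k,\hf)$ runs through a sequence with $k\to\infty$. Asymptotic notation refers to this sequence, and we pass to subsequences freely. In this section we assume that $\rho=k/m\to0$.

\begin{thm}\label{sparse}
If $m/k\to\infty$, then along a subsequence $\hb$ is isomorphic to $\he_1$.
\end{thm}

Let $A$ be a uniformly random $(k-1)$-subset of $V$. For disjoint sets of sizes $z,s_1,\ldots,s_r$, let $\pi(z;s_1,\ldots,s_r)$ be the probability that $A$ misses the first set and meets each of the others. Put
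\[
\lambda=\rho k,\qquad\theta=\pi(k)=N/\phi(m),\qquad\psi(s)=1-\exp(-\rho s),\qquad\psi=\psi(k).
\]
Suppose that $r$ is bounded and all sizes are $O(k)$. Expose the points one by one, leaving each set as soon as a point of $A$ is found in it. Each exposed point lies in $A$ with conditional probability $(1+o(1))\rho$. Hence
\begin{equation}\label{pi}
\pi(z)=\exp(-(1+o(1))\rho z),\qquad\pi(z;s_1,\ldots,s_r)\sim\pi(z)\prod_i\psi(s_i),
\end{equation}
and $\pi(k+O(1))\sim\theta$. Note that $\psi(s)\sim\rho s$ for fixed $s$, that $\psi(k/2)\geq\psi/2$, and that $\rho=o(\psi)$. Write $H(s_1,s_2,s_3)=\pi(0;s_1,s_2,s_3)$. Comparison with $\hf_{\he_1}$ gives
\begin{equation}\label{large}
|\hf|\geq H(k-1,k-1,k-1)\phi(m)\sim\psi^3\phi(m).
\end{equation}

\begin{lem}\label{div1}
Along a subsequence, $|\hb|=o(\rho^6N)$.
\end{lem}

\begin{proof}
We may assume that $\lambda$ has a limit in $[0,\infty]$.

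\medskip\noindent{\bf Case 1.} The limit is not $0$.

Let $u=\lceil\lambda\rceil+10=o(k)$. Then $\binom{m-u}{k-u}\leq\rho^{u-1}\phi(m)\leq\rho^9N$ by \eqref{pi}. If $|\hb|\geq\binom{m-u}{k-u}$, then Theorem \ref{kz} gives
\[
\phi(m)-|\hf|\geq\exp(-o(\lambda))\phi(m)-\rho^9N.
\]
This contradicts $D\leq6N$ if $\lambda\to\infty$, and it contradicts \eqref{large} otherwise.

\medskip\noindent{\bf Case 2.} $\lambda\to0$.

Call an intersecting family reduced if no proper subset of a member covers the family. Any intersecting family can be made reduced by repeatedly replacing a member by such a subset. A reduced family of sets of size at most $i$ has at most $i^j$ members of size $j$. Indeed, each such member is reached from $\emptyset$ in $j$ steps, each adding a point of a fixed member disjoint from the current set.

Start with $\hf$. For $i=k,k-1,\ldots,11$, reduce the family and then delete its $i$-element members. Reduce once more to get an intersecting family $\hht$ of bounded size. The number of members of $\hf$ containing no member of $\hht$ is at most
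\[
\sum_{i=11}^{k}i^i\binom{n-i}{k-i}=O(\rho^{10}\phi(m))=O(\rho^{10}N),
\]
since consecutive terms have ratio $O(\lambda)$. As $\tau(\hf)\geq4$, the same branching shows that any pair lies in at most $k^2\binom{n-4}{k-4}$ members of $\hf$. By \eqref{large} this is $O(|\hf|/k)$. Therefore $\hht$ contains a singleton. Its point lies in every member of $\hht$, so $\hf$ has diversity $O(\rho^{10}N)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sparse}]
Put $H=H(k,k,k)$, $\eta=\theta\rho\psi^2$ and $\zeta=\theta\rho^2\psi=o(\eta)$. We have $H(s_1,s_2,s_3)-H(s_1-1,s_2,s_3)=\pi(s_1-1;1,s_2,s_3)$. So for bounded $a_i$,
\begin{equation}\label{first}
H(k-a_1,k-a_2,k-a_3)=H-(a_1+a_2+a_3+o(1))\eta.
\end{equation}
The same identity gives
\begin{align}
&H(k-1,k-1,k-1)-H(k,k-1,k-2)\notag\\
&\quad=\pi(k-2;1,k-1,k-1)-\pi(k-1;1,k-1,k-2)\notag\\
&\quad=\pi(k-2;1,1,k-1)\sim\zeta.\label{second}
\end{align}
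Let $P$ and $P_1$ be the probabilities that $A$ covers $\hb$ and $\he_1$. By \eqref{basic} and Lemma \ref{div1},
\begin{equation}\label{lower}
P\geq P_1-o(\theta\rho^6),\qquad P_1=H(k-1,k-1,k-1)+(3+o(1))\zeta.
\end{equation}
In particular $P\geq H-(3+o(1))\eta$.

\begin{claim}
$\hb$ splits into three classes, each with $a_i\leq3$.
\end{claim}

\begin{proof}
We expose the points of $V$ adaptively. In round $i=1,2,3$, choose a member of $\hb$ avoiding the $i-1$ points of $A$ found so far, and expose its unexposed points until a point of $A$ appears. If the member is exhausted first, or the three rounds are over, continue in any order. Let $g_i$ be the number of exposures after the $(i-1)$-st point of $A$, up to and including the $i$-th.

For any such rule, the resulting $0$--$1$ sequence is uniform among sequences with $k-1$ ones. So $(g_1,g_2,g_3)$ has the same distribution as when three disjoint sets are exposed in turn. In particular the event $\Omega=\{g_1,g_2,g_3\leq k\}$ has probability $H$. It occurs whenever $A$ covers $\hb$.

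Suppose that $S\subset B\in\hb$, $|S|=s$, and every $x\in S$ is avoided by a member $B_x$ with $|B_x\cap(B\setminus S)|\geq t$. In round 1 use $B$, exposing $S$ last. If $x\in S$ is found, use $B_x$ in round 2. Then $A$ is not a cover when $k-s<g_1\leq k$ and $g_2>k-t$. Thus
\begin{equation}\label{loss}
H-P\geq\pi(2k-s-t;s,t,k).
\end{equation}
If $7\leq|B\cap B'|\leq k-7$ for two members, take $S=B\setminus B'$ and $t=k-s$. Then $H-P\geq(7/2-o(1))\eta$, a contradiction. Hence being at distance at most $6$ is an equivalence relation on $\hb$, and inequivalent members share at most $6$ points.

Suppose that some member has four points outside the intersection of its equivalence class. Then \eqref{loss} with $s=4$, $t=k-10$ gives $H-P\geq(4-o(1))\eta$, again a contradiction. So all $a_i\leq3$, and $\tau(\hb)\geq3$ shows that there are at least three classes.

Suppose that $B_1,\ldots,B_4$ are pairwise inequivalent. Let $Z$ be the union of $B_4$ and their pairwise intersections, so $|Z|=k+O(1)$. Use $B_i$ in round $i$ whenever this is allowed. If $A$ misses $Z$ and meets $B_1,B_2,B_3$, then $\Omega$ occurs but $A$ is not a cover. Hence $H-P\geq(1-o(1))\theta\psi^3$, which is impossible since $\eta=o(\theta\psi^3)$.
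\end{proof}

Let $c_i\leq a_i^2$ be the number of $2$-element covers of $\hg_i$. Suppose that $A$ covers $\hb$ and misses $X_i$. Then $A$ covers $\hg_i$. By branching, $A$ contains either one of at most $a_i^3$ fixed triples or a $2$-element cover $T$ of $\hg_i$. The triples contribute probability $O(\theta\rho^3)=o(\zeta)$. Each $T$ contributes at most $(1+o(1))\zeta$, because $A$ must also meet a member of $\hb$ disjoint from $T$. The kernels are disjoint, so
\begin{equation}\label{upper}
P\leq H(k-a_1,k-a_2,k-a_3)+(c_1+c_2+c_3+o(1))\zeta.
\end{equation}
Now \eqref{first} gives $a_1+a_2+a_3\leq3$. By Lemma \ref{classes}(ii), up to order $(a_1,a_2,a_3)$ is $(0,1,2)$ or $(1,1,1)$.

In the first case $\hg_3$ is wide. Also $|\hg_3|\geq3$, since otherwise $\hg_3$ would be thin and $\hg_2$ wide. So $c_1=0$, $c_2\leq1$ and $c_3\leq2$ by Fact \ref{small}(iv). Then \eqref{second} and \eqref{upper} give $P\leq H(k-1,k-1,k-1)+(2+o(1))\zeta$, contradicting \eqref{lower}.

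In the second case $\hb$ contains a copy of $\he_1$. If $\hb$ had a further member $B$, then this copy would have a cover of at most six points disjoint from $B$. That would give $P\leq P_1-(1-o(1))\theta\rho^6$, contradicting \eqref{lower}.
\end{proof}

\section{Clusters in the linear range}

Now assume that $m/k\to c<\infty$. Weights are taken with $p=1/(c-1)$, so that $\phi(m-k-j)/N\to q^j$ for fixed $j\geq0$. We may assume that $w^*=\lim D/N\leq6$ exists.

\begin{lem}\label{div2}
$|\hb|=o(N)$.
\end{lem}

\begin{proof}
For fixed real $j>0$,
\[
\binom{m-k+j}{m-k}=O(k^j),\qquad\binom{m-k+j}{k-1}=N\prod_{i=m-2k+2}^{m-k}\left(1+\frac ji\right).
\]
If $c=2$, take $j=1/2$. Then the product tends to infinity, and $k^j=o(N)$ since $N\geq k$. If $c>2$, take $j$ with $q^{-j}>7$. Then the product tends to $q^{-j}$, and $k^j=o(N)$ since $N$ is exponential in $k$. In both cases the bound of Theorem \ref{kz} with $u=k-j$ is less than $\phi(m)-6N\leq|\hf|$. Hence $|\hb|=O(k^j)$.
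\end{proof}

\begin{lem}\label{clusters}
Along a subsequence, $\hb$ has an admissible subfamily $\hc$ of bounded size, with $|\hc|\geq\min\{|\hb|,7\}$, which splits into $r\leq6$ classes with the following properties. Each link $\hg_i$ has constant isomorphism type, distances between members of different classes tend to infinity, and
\begin{equation}\label{w}
w:=\sum_{i=1}^rw(\hg_i)=\lim\frac{\mu(\hc)}N\leq w^*.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{basic} and Lemma \ref{div2}, $\mu(\hb)\leq(w^*+o(1))N$. If the distance of two members tends to infinity, then only $o(N)$ sets of size $k-1$ miss both. So at most six members have pairwise distances tending to infinity. Take such members $B_1,\ldots,B_r$ with $r$ maximal over all subsequences. By maximality there is a constant $b$ such that every member of $\hb$ is within distance $b$ of some $B_i$. This partitions $\hb$ into $r$ parts.

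Starting from $B_i$, choose members of its part one at a time, each avoiding a point $x$ common to its predecessors. There are $(p+o(1))N$ sets of size $k-1$ that contain $x$ and miss the new member, and they meet all its predecessors. So the process stops after boundedly many steps. Each step removes at most $b$ points from the intersection. Hence each part is a class, and the $a_i$ are bounded.

In each link keep one edge $E$. For each $x\in E$ keep an edge $E_x$ avoiding $x$. For each $y\in E_x$ keep an edge avoiding both $x$ and $y$, if there is one. This preserves the kernels and the covers of size at most $2$, so we obtain a bounded admissible subfamily. Add members of $\hb$, if necessary, to reach size $\min\{|\hb|,7\}$. Finally pass to a subsequence on which the links have constant types. Inclusion--exclusion gives \eqref{w}.
\end{proof}

We call these classes \emph{clusters}. If $|\hc|\leq6$, then $\hb=\hc$. The kernels have no cover of size $2$, so $r\geq3$. Moreover, by Lemma \ref{classes}(ii) and Fact \ref{small}(iii),
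\begin{equation}\label{room}
m\geq3k-a_1-a_2-a_3\ \text{ if }r=3,\qquad m\geq5k/2-O(1)\ \text{ if }r=4.
\end{equation}

\section{The proof of Theorem \ref{main}}

We keep the setting of Section 4 and treat the two sides of $m=5k/2$ separately.

\begin{prop}\label{above}
If $m\geq5k/2$, then along a subsequence $\mu(\hb)-|\hb|\geq D$. If $m\geq3k-3$, then moreover $\hb$ is isomorphic to $\he_1$.
\end{prop}

\begin{proof}
We may assume that the sequence stays in one of the ranges (i)--(iii) of Theorem \ref{main}.
\begin{itemize}
\item In range (i), $p\leq1/2$ and $w^*=3+3p$.
\item In range (ii), $p=1/2$ and $w^*=19/4$.
\item In range (iii), $1/2\leq p\leq2/3$ and $w^*\leq5-q^3$. If in addition $3k-m$ is bounded, then $p=1/2$ and $w^*<39/8$.
\end{itemize}

\noindent{\bf Case 1.} $|\hc|\geq6$.

In all three ranges $w^*<\min\{5,4+2p\}$, so $r\leq4$. If $r=4$, then either two clusters have more than one member, or Lemma \ref{classes}(i) applies to a cluster with at least three members. Either way Lemma \ref{weights} gives $w\geq4+2p$. Thus $r=3$. By \eqref{room}, outside range (i) we have
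\begin{equation}\label{near}
a_1+a_2+a_3\geq3k-m\geq4,\qquad p=1/2,\qquad w<39/8.
\end{equation}

\noindent{\bf Subcase 1.1.} All $a_i\geq1$.

Here $w\geq6-\sum q^{a_i}\geq3+3p$. In range (i) equality holds, so all $a_i=1$ and $|\hc|=6$. By Lemma \ref{classes}(ii), $\hb=\hc$ is a copy of $\he_1$.

Otherwise \eqref{near} forces $(a_1,a_2,a_3)=(1,1,2)$ up to order, and $m=3k-4$. So the kernels partition $V$. Since $w\leq19/4$, each link has two edges and $\hb=\hc$. Let $\hg_3=\{E,E'\}$.

We claim that members of different clusters share at most two points. If not, then by symmetry $E\subset X_1$ and $X_1\cup\{y\}\in\hb$ for some $y\in X_3$. A point of $E$ and a point of $E'\cap X_2$ would cover $\hb$, so $E'\subset X_1$ as well. Both members $X_2\cup\{y'\}$ of the second cluster meet $X_3\cup E$ and $X_3\cup E'$, so both have $y'\in X_3$. One of them is then disjoint from $X_1\cup\{y\}$, a contradiction.

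Consequently no $(k-1)$-set misses members of two different clusters, and $\mu(\hb)=6N-2\phi(m-k-1)-\phi(m-k-2)=D+6$.

\medskip\noindent{\bf Subcase 1.2.} $a_1=0$.

We show that this is impossible. If neither $\hg_2$ nor $\hg_3$ is thin, then $w\geq3+4p>w^*$. So let $\hg_2$ be thin, whence $\hg_3$ is wide. If $|\hg_3|=2$, then $\hg_2$ is wide too, so $|\hg_2|=2$ and $|\hc|=5$. Hence $|\hg_3|\geq3$ and $w(\hg_3)\geq1+2p+p^2q$. This gives $w>3+3p$, so \eqref{near} holds.

Now $w(\hg_3)\geq17/8$, so $w(\hg_2)<7/4$. By Lemma \ref{weights}(i), $\hg_2=\{\{y\},\{y'\}\}$. Then $w(\hg_3)<19/8$, so $a_3\leq3$ by Lemma \ref{weights}(ii). By \eqref{near}, $a_3=3$, $m=3k-4$ and the kernels partition $V$. Thus $w(\hg_3)\leq9/4$, and equality holds in Lemma \ref{weights}(ii). So $\hg_3$ has three edges, and at least two pairs of them intersect.

Each edge of $\hg_3$ covers the first two clusters, and $\hg_3$ is not covered by a point of $X_1$ together with a point of $X_2$. Suppose that two edges share a point. It lies in $X_1$, as the third edge meets $X_1$. Then the third edge avoids $X_2$, and so contains $y$. It follows that two edges contain $y$, and then so does the third. This contradicts $\bigcap\hg_3=\emptyset$.

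\medskip\noindent{\bf Case 2.} $|\hc|=5$.

Then $\hb=\hc$. By Fact \ref{small}(i), clusters have at most two members. So $w=5-\sum q^{a_i}$, where the sum is over the at most two clusters of size two, and each such $a_i\geq3$. If there are two such clusters, their $a_i$ add up to at least $3k-m+4$.

Range (i) is impossible, since $5-2q^3-(3+3p)=p(3-6p+2p^2)>0$. Range (ii) is impossible, since there $w\geq5-\frac18-\frac1{16}>\frac{19}4$. In range (iii) some $a_i$ equals $3$. For otherwise either $w\geq5-q^4$, or $3k-m$ is bounded and $w\geq39/8$.

So let $d_{12}=3$. Then $|B_i\cap B_j|=1$ for $i\leq2<j$, and no $(k-1)$-set misses both $B_i$ and $B_j$. Let $\ell_0$ count the points in none of $B_3,B_4,B_5$, and let $\ell_i$ count those in $B_i$ and in neither of the other two. Then
\[
\mu(\hb)=5N-\phi(m-k-3)-\sum_{i=3}^5\phi(\ell_0+\ell_i)+\phi(\ell_0).
\]
Here $\ell_0=k-3+j$ with $j\geq0$, each of $\ell_3,\ell_4,\ell_5$ is at least $2$, and $2\ell_0+\ell_3+\ell_4+\ell_5=2m-3k$. Put $M=2m-4k-1<2k-2$. Then $k-1+j\leq M-j$, and by convexity
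\[
\sum_{i=3}^5\phi(\ell_0+\ell_i)\leq\phi(M-j)+2\phi(k-1+j)\leq\phi(M)+2.
\]
The last inequality is trivial for $j=0$. For $j=1$ it follows from $\binom{M-1}{k-2}\geq\binom k2\geq2k$. For $j\geq2$ it follows from $4\phi(M-2)\leq\phi(M)$. Hence $\mu(\hb)\geq D+5$.
\end{proof}

\begin{prop}\label{below}
If $m<5k/2$, then along a subsequence $\mu(\hb)-|\hb|\geq D$.
\end{prop}

\begin{proof}
Put $\delta=5k-2m\geq1$. We may assume that $\delta$ is constant or tends to infinity. We have $p\geq2/3$, $|\hc|\geq6$ and $r\geq4$. By \eqref{room}, $r=4$ is possible only for constant $\delta$.

Suppose that $|\hc|\geq7$. If $r\geq5$, then $w\geq5+p+p^2>6$. If $r=4$, then $p=2/3$, $d=1$ and $w^*\leq17/3$. But then $w\geq4+2p+p^2=52/9$. This follows from Lemma \ref{weights}(i) if at least two clusters have more than one member, and from Lemmas \ref{classes}(i) and \ref{weights}(iii) otherwise. Both cases contradict \eqref{w}.

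Hence $\hb=\hc=\{B_1,\ldots,B_6\}$. Put $g=6N-\mu(\hb)$. By \eqref{basic} we have $g\geq\Gamma$, and we must show $g\leq\Gamma$. We shall use
\begin{equation}\label{bonf}
g\leq\sum_{i<j}\phi(m-k-d_{ij}),\qquad\phi(x-1)\leq\tfrac25\phi(x)\ \text{ for }x\leq3k/2.
\end{equation}
In particular $15\phi(x-3)\leq\phi(x)$ for such $x$. For any numbering of the members, write
\[
X=B_1\cap B_2,\qquad K=B_5\cap B_6,\qquad M=2m-4k+d_{12}+d_{56}.
\]

\begin{claim}\label{isolated}
Suppose that $K$ is disjoint from $X\cup B_3\cup B_4$. Let $L$ be the set of points in at most one of $X,B_3,B_4$, and let $L_0$ be the set of points in none of them. Then $|L|+|L_0|=M+|K|$ and $2d_{56}\geq\delta-d_{12}$. If $M\leq k-2$, then
\[
g\leq\phi(m-k-d_{12})+\phi(m-k-d_{56}).
\]
\end{claim}

\begin{proof}
No point lies in all of $X,B_3,B_4$, so $|L|+|L_0|=2m-(3k-d_{12})=M+|K|$. Since $K\subset L_0\subset L$, we get $|K|\leq|L|\leq M$, which gives $2d_{56}\geq\delta-d_{12}$. A set missing two of $X,B_3,B_4$ lies in $L$. A set missing $K$ and one of them has at most $m-2k+d_{12}+d_{56}\leq M$ points. So for $M\leq k-2$ the other thirteen terms in \eqref{bonf} vanish.
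\end{proof}

\noindent{\bf Case 1.} $c\leq9/4$.

Here $d=3k-4m/3+o(k)$. Let $d_{12}$ be the smallest distance. By \eqref{bonf} we may assume $d_{12}\leq d+2$. Let $I=\{i\geq3\colon B_i\cap X\neq\emptyset\}$ and $v=|V\setminus X|=m-k+d_{12}$. By Fact \ref{small}(ii), all types have size at most $3$, and the type $\{3,4,5,6\}\setminus\{i\}$ is absent for each $i\in I$. Counting incidences gives the following.
\begin{itemize}
\item If $I=\emptyset$, then $|B_3|+|B_4|+|B_5|+|B_6|\leq3v-2d_{12}$.
\item If $I=\{3\}$, then $|B_4|+|B_5|+|B_6|\leq2v$.
\item If $I=\{3,4,5\}$, then $|B_3|+|B_4|+|B_5|+2|B_6|\leq|X|+3v$.
\item If $|I|=4$, then $|B_3|+|B_4|+|B_5|+|B_6|\leq|X|+2v$.
\end{itemize}
Each of these implies $2d_{12}\geq7k-3m$. This is impossible, since $7k-3m-2d=k-m/3+o(k)$. So we may assume $I=\{3,4\}$.

Now $K$ is disjoint from $X\cup B_3\cup B_4$, and $X$ is disjoint from $B_5\cup B_6$. The latter gives $m\geq2k-d_{12}+d_{56}$. Together with Claim \ref{isolated},
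\[
\delta-d_{12}\leq2d_{56}\leq2(m-2k+d_{12}).
\]
Thus $3d_{12}\geq9k-4m$, so $d_{12}\geq d$. Also $M\leq3m-6k+2d_{12}=m/3+o(k)$, so the last part of Claim \ref{isolated} applies. If $d_{12}=d$, then $d_{56}\geq e$ and $g\leq\Gamma$. If $d_{12}>d$, then $g\leq2\phi(m-k-d-1)\leq\Gamma$.

\medskip\noindent{\bf Case 2.} $c>9/4$.

Here $d=1$, $e=\max\{1,\lfloor\delta/2\rfloor\}\leq k/4$ and $0<q\leq1/3$. From $g\geq\Gamma$ we get
\begin{equation}\label{gain}
\lim g/N\geq q,\qquad\text{and}\qquad\lim g/N\geq q+q^e\ \text{ if $\delta$ is constant}.
\end{equation}
The number of pairs lying within clusters is at most one if $r\geq5$, and at most three if $r=4$. If all distances were at least $2$, then $\lim g/N$ would be at most $q^2$ or $3q^2\leq q$, respectively, contradicting \eqref{gain}. So let $d_{12}=1$. We make two observations.

\smallskip
(a) \emph{$d_{ij}\geq\delta-1$ for $i\leq2<j$.} Consider $d_{13}$. If $B_3$ misses $X$, then $d_{13}\geq k-1\geq\delta-1$. Otherwise the type $456$ is absent. A point of $X$ lies in at most one of $B_3,\ldots,B_6$, and the remaining point of $B_1$ lies in at most two. Counting incidences with $B_4,B_5,B_6$ gives $3k\leq2m-(k-1)-|B_1\cap B_3|$, as required.

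\smallskip
(b) \emph{If $d_{56}\leq e+2$, then $X$ or $K$ is disjoint from the other three of $X,K,B_3,B_4$, and $d_{56}\geq e$.} Apply Fact \ref{small}(iii) to these four sets. The sets $B_3,B_4$ intersect, and three disjoint sets would need $3k-1-d_{56}>m$ points. So $K$ or $X$ is disjoint from the rest. For $K$, Claim \ref{isolated} gives $2d_{56}\geq\delta-1$. For $X$, the same claim with the two pairs interchanged gives $d_{56}\geq\delta-2$. Both imply $d_{56}\geq e$.

\medskip\noindent{\bf Subcase 2.1.} $\delta\to\infty$.

If all distances other than $d_{12}$ are at least $e+3$, then \eqref{bonf} gives $g\leq\Gamma$. Otherwise, by (a), we may assume $d_{56}\leq e+2<\delta-2$. Then the set in (b) that is disjoint from the rest is $K$. Also $M\leq k-\delta+e+3\leq k-2$. So Claim \ref{isolated} gives $g\leq\Gamma$.

\medskip\noindent{\bf Subcase 2.2.} $\delta$ is constant.

Now $q=1/3$, and \eqref{gain} forces $r=4$. Suppose that $B_1,B_2$ lie in a cluster of three members. If $\delta\geq4$, then (a) gives $\lim g/N\leq q+2q^{\delta-1}<q+q^e$. If $\delta\leq3$, then $e=1$ and $w^*\leq6-2q=4+2p$, while Lemmas \ref{classes}(i) and \ref{weights}(iii) give $w>4+2p$. Both are impossible.

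So we may take the clusters to be $\{B_1,B_2\}$, $\{B_3\}$, $\{B_4\}$, $\{B_5,B_6\}$. By \eqref{gain} and (b), $d_{56}=e$, and one kernel $Z\in\{X,K\}$ is disjoint from the other three. Define $L,L_0$ from those three kernels as in Claim \ref{isolated}. Then $Z\subset L_0\subset L$ and $|L|+|L_0|=M+|Z|$, where $M=2m-4k+d+e$.

No $(k-1)$-set misses both $Z$ and another kernel, since only $k/2+O(1)$ points remain. Let $t_j$ be the number of $(k-1)$-sets that fail to cover at least $j$ of the clusters. Then $t_4=0$ and
\[
g=\phi(m-k-1)+\phi(m-k-e)+t_2+t_3.
\]
The sets counted by $t_2$ lie in $L$, and those counted by $t_3$ lie in $L_0$. If $L_0\neq Z$, then $|L|\leq M-1$ and $t_2+t_3\leq2\phi(M-1)\leq\phi(M)$.

If $L_0=Z$, then $t_2\leq\phi(M)$, and we claim that $t_3=0$. Otherwise $|Z|=k-1$ and $Z$ misses three members of $\hb$. A member $Z\cup\{y\}$ meets all three, so $y$ lies in four members, contradicting Fact \ref{small}(ii). In both cases $g\leq\Gamma$.
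\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The lower bounds were established in Section 1. If no $k_0$ exists, then there is a sequence of extremal families $\hf$ with $k\to\infty$, each of which either has more than $\phi(m)-D$ members, or has $m\geq3k-3$ and is not isomorphic to $\hf_{\he_1}$. Pass to a subsequence that stays in one of the four ranges and on which $m/k$ has a limit in $[2,\infty]$.

By Theorem \ref{sparse} and Propositions \ref{above} and \ref{below}, along a further subsequence $\mu(\hb)-|\hb|\geq D$, and $\hb$ is a copy of $\he_1$ if $m\geq3k-3$. Then \eqref{basic} gives $|\hf|=\phi(m)-D$ and $\hf=\hf_\hb$. This contradiction completes the proof.
\end{proof}

\end{document}
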